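# Dynamical fishnet: commuting transfer matrices and Yangian symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the integrability of the planar "dynamical fishnet" Feynman graphs of the chiral conformal field theory in four dimensions, for three independent couplings. Two statements are established. First, the Green function of any lattice disc is invariant under the Yangian of $s\ell(4|1)$, and the Green function of any lattice annulus of circumference at least three intertwines the transfer matrices of two twisted $s\ell(4|1)$ spin chains. Second, the operator which builds the wheel graphs belongs to a one-parameter commuting family of integral operators. The first statement follows by refactorizing products of L-operators one parameter at a time. The second follows from a two-loop exchange relation, which takes the place of the missing supersymmetric star-triangle relation. Both hold as identities of distributions, at the physical values of the propagator exponents.

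## 1 Introduction

The bi-scalar fishnet theory [3] is a four-dimensional field theory whose integrability can be seen in its Feynman graphs, which form Zamolodchikov's square lattice [2]. Chicherin, Derkachov and Isaev [1] factorized the conformal L-operator and built the R-operator from elementary permutations of its parameters. The Coxeter relations for these permutations are star-triangle relations. Their construction gives both the commuting transfer matrices of the bi-scalar theory [5] and the Yangian symmetry of its correlators [6, 7].

The bi-scalar theory is a special case of the chiral conformal field theory [3, 4], the double-scaling limit of $\gamma$-deformed $\mathcal N=4$ super Yang-Mills theory. This theory has three scalars, three fermions and three couplings $\xi_1,\xi_2,\xi_3$. Kazakov, Olivucci and Preti [8] showed that its planar graphs form a *dynamical fishnet*: at each order one sums over many lattices, in which quartic and Yukawa vertices replace each other. They left open the problem of finding the integrable structure of this sum.

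Two lines of work come closest to a solution. Certain fixed lattices of quartic and Yukawa vertices can be treated by spinning star-triangle relations [6, 9]. For equal couplings, Kade and Staudacher [10] (see also [11]) rewrote the whole sum as a single honeycomb graph in superspace and computed its free energy by the inversion method. The superspace star integral [12], however, is not a product of superpropagators, so the usual argument for commuting transfer matrices is unavailable. To our knowledge, neither commuting transfer matrices nor Yangian symmetry have been obtained for the full sum, even at equal couplings.

Here we obtain both, for three independent couplings, by carrying the method of [1] over to superspace. The paper is arranged as follows.

In Section 2 we define the Green functions and state that they are finite.

In Section 3 we introduce the $s\ell(4|1)$ L-operators. They have the factorized form of [1], with blocks of unequal size. On superpropagators they reduce to products of elementary matrices, and regrouping these products moves the parameters from one vertex to the next. This gives our first main result, Proposition 3: Yangian invariance on the disc and conserved charges on the cylinder. The contour argument follows the lasso method of [6].

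In Section 4 we use the fact that the star integral contains a Grassmann delta function. It reduces a two-loop superspace integral to a bosonic one, in which two star-triangle transformations permute the parameters. This gives our second main result, Proposition 6: the commutativity of the transfer matrices which build the wheel graphs.

Appendix A contains the power counting, and Appendix B excludes contact terms.

We do not compute the spectrum or justify the free energy of [10]. We do not treat lattices with conical points, or cylinders of circumference less than three, where double-trace counterterms enter.

## 2 Green functions in superspace

### 2.1 Superpropagator

We identify $x\in\mathbb R^4$ with the matrix $\mathbf x=x_0+i\sum_kx_k\sigma_k$, so that $\det\mathbf x=x^2$, and put $\bar{\mathbf x}=x^2\mathbf x^{-1}$. A chiral point is $X=(x,\theta)$, where $\theta$ is a column of two odd variables. An antichiral point is $Y=(y,\eta)$, where $\eta$ is a row of two odd variables. We write
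$$[\theta]=\theta_1\theta_2,\qquad \int d^2\theta\,[\theta]=1,\qquad dX=\pi^{-2}d^4x\,d^2\theta,$$
and likewise for $\eta$ and $Y$.

With $r=x-y$, the superpropagator is
$$
D^\xi_u(X,Y)=\det(\mathbf r-\xi\,\theta\eta)^{-u}
=\frac1{|r|^{2u}}-\xi u\,\frac{\eta\,\bar{\mathbf r}\,\theta}{|r|^{2u+2}}+\xi^2u(1-u)\,\frac{[\theta][\eta]}{|r|^{2u+2}}. \tag{2.1}
$$
We omit $\xi$ when it equals 1. As $u\to1$, the distribution $u(1-u)|r|^{-2u-2}$ tends to $\pi^2\delta(r)$. The three terms then become the propagators of a scalar, a fermion and an auxiliary field.

The inversion
$$
\mathbf x\to-\mathbf x^{-1},\quad \theta\to\mathbf x^{-1}\theta,\quad \mathbf y\to-\mathbf y^{-1},\quad \eta\to\eta\,\mathbf y^{-1} \tag{2.2}
$$
divides the determinant in (2.1) by $x^2y^2$. It divides $dX$ by $(x^2)^3$ and $dY$ by $(y^2)^3$. So when the exponents at an integrated vertex add up to 3, the integrand is a density on a compact superspace over $S^4$, and infinity is an ordinary point.

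### 2.2 Graphs

In terms of matrix superfields $\Phi_i=\phi_i+\theta\psi_i+[\theta]F_i$, the interaction of the chiral theory is
$$
\int d^2\theta\ \mathrm{tr}\prod_{i=1}^3\Phi_i(x,\sqrt{\xi_i}\,\theta)+\int d^2\eta\ \mathrm{tr}\prod_{i=1}^3\Phi_i^\dagger(x,\sqrt{\xi_i}\,\eta),
$$
with the same order of flavours in both traces. Numerical constants are absorbed into the fields and into a common factor of the $\xi_i$. Eliminating the $F_i$ gives the quartic couplings $\xi_i^2$ and the Yukawa couplings $\sqrt{\xi_j\xi_k}$ of [3, 4]. For equal couplings this is the action of [10]. Moving the factors $\sqrt{\xi_i}$ to the lines, we obtain the propagator $D_1^{\xi_i}$ for flavour $i$.

It is convenient to describe the honeycomb graphs by the dual triangular lattice. Its triangles are alternately black (chiral) and white (antichiral). Its sides have flavour 1, 2 or 3 according to their direction. A *domain* is one of the following:

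* a disc in the plane, bounded by a simple closed lattice path;
* an annulus between two disjoint simple non-contractible lattice paths on a cylinder, where the cylinder is the quotient of the plane by a lattice vector of lattice length at least 3.

The graph of a domain has an internal vertex in each triangle and an edge across each side. An edge across the boundary ends at an external vertex of its own, whose colour is opposite to that of the adjacent triangle. The Green function is
$$
F=\int\prod_{\text{internal}}dX\,dY\ \prod_eD^{\xi_e}_{u_e},\qquad \sum_{e\ni v}u_e=3\quad\text{at each internal vertex }v, \tag{2.3}
$$
where $\xi_e=\xi_i$ on an edge of flavour $i$. It is a distribution in the external points, defined by analytic continuation in the exponents.

Expanding (2.1) assigns to each edge a degree $j_e\in\{0,1,2\}$, and the degrees at each internal vertex add up to 2. At the *physical point*, where all $u_e=1$, the edges of degree 2 contract to quartic vertices. The sum over these assignments is the dynamical fishnet.

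**Proposition 1.** *The Green function $F$ is polynomial in $\xi_1,\xi_2,\xi_3$ and holomorphic in the exponents near the physical point. Its value there is the sum of the component Feynman graphs, each of which converges.*

The proof is given in Appendix A.

## 3 L-operators

### 3.1 Factorization and Ward identity

Write $\mathbb C^{4|1}=\mathbb C^2\oplus\mathbb C^{0|1}\oplus\mathbb C^2$ and introduce the block matrices
$$
V(X)=(\mathbf x,\,-\theta,\,-\mathbf 1),\qquad U(Y)=\begin{pmatrix}\mathbf 1\\ \eta\\ \mathbf y\end{pmatrix},\qquad g_t=\mathrm{diag}(\mathbf 1,t,\mathbf 1).
$$
Then $D^\xi_u=\det(Vg_\xi U)^{-u}$. A function of weight $u$ is extended to general $U$ or $V$ by $f(UA)=(\det A)^{-u}f(U)$ or $f(AV)=(\det A)^{-u}f(V)$. The matrix $\mathsf J$ of generators of $g\ell(4|1)$ is defined by
$$
\partial_tf(e^{tm}U)\big|_{t=0}=\mathrm{str}(m\,\mathsf Jf),\qquad \partial_tf(Ve^{tm})\big|_{t=0}=\mathrm{str}(m\,\mathsf Jf),
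$$
where $m$ is an arbitrary even supermatrix.

The L-operators are $\zeta+\mathsf J$ at a white vertex and $\zeta-\mathsf J$ at a black one. Both come from the same action $(U,V)\to(gU,Vg^{-1})$, and they obey the RLL-relation with the graded Yang R-matrix [14]. With $Z=\binom{\eta}{\mathbf y}$ one finds
$$
\zeta+\mathsf J=\begin{pmatrix}\mathbf 1&0\\ Z&\mathbf 1\end{pmatrix}\begin{pmatrix}\zeta-u&\partial_Z\\ 0&\zeta\end{pmatrix}\begin{pmatrix}\mathbf 1&0\\ -Z&\mathbf 1\end{pmatrix},
$$
where the derivatives act only on the function. This is the factorization of [1], with blocks of sizes $2|0$ and $2|1$.

**Proposition 2.** *A smooth function $f$ of weight 3 satisfies $\int\mathsf Jf=-2\int f\cdot\mathbf 1$.*

**Proof.** The claim is the infinitesimal form of $\int f(gU)\,dY=(\mathrm{Ber}\,g)^{-2}\int f\,dY$. This holds for translations of $Z$ and for the inversion (2.2). For $g=\mathrm{diag}(A,B)$ in $GL(2)\times GL(2|1)$ we have $f(gU)=(\det A)^{-3}f(BZA^{-1})$. The change of variables contributes $\det A\,(\mathrm{Ber}\,B)^{-2}$, so it holds for these $g$ as well. The corresponding generators and their conjugates by the inversion span $g\ell(4|1)$. The chiral case is the same. $\bullet$

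For the rest of this Section let all $\xi_i\ne0$. The alternating product of the $\xi_e$ around a hexagon equals 1. Hence there are numbers $t_v$ on the vertices of the plane honeycomb with $\xi_e=t_w/t_b$ for each edge $e=(b,w)$, where $b$ is black and $w$ is white. Put
$$
U_w=g_{t_w}U(Y_w),\qquad V_b=V(X_b)\,g_{t_b}^{-1},\qquad \mathsf J_v=g_{t_v}\mathsf J\,g_{t_v}^{-1},\qquad \Pi_e=U_w(V_bU_w)^{-1}V_b .
$$
On a cylinder, translation by the period multiplies all $t_v$ by a constant $\kappa$ and conjugates $\Pi_e$ by $g_\kappa$. As in [16], the ratios of the couplings thus enter only through a twist.

The matrices $\Pi_e$ are projectors, and for either end $v$ of the edge $e$,
$$
\mathsf J_vD^{\xi_e}_{u_e}=-u_e\,\Pi_e\,D^{\xi_e}_{u_e}. \tag{3.1}
$$
Proposition 2 therefore gives the Ward identity at an internal vertex:
$$
\sum_{e\ni v}u_e\Pi_e\simeq2 . \tag{3.2}
$$
The sign $\simeq$ means equality after insertion into (2.3), together with any factors which do not depend on $v$.

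We have $\Pi_1\Pi_2=\Pi_2$ for two edges with a common white end, and $\Pi_1\Pi_2=\Pi_1$ for two edges with a common black end. In these two cases respectively,
$$
\Bigl(1+\frac{p\,\Pi_1}{\zeta}\Bigr)\Bigl(1+\frac{q\,\Pi_2}{\zeta+p}\Bigr)=1+\frac{p\,\Pi_1+q\,\Pi_2}{\zeta}, \tag{3.3}
$$
$$
\Bigl(1+\frac{p\,\Pi_1}{\zeta+q}\Bigr)\Bigl(1+\frac{q\,\Pi_2}{\zeta}\Bigr)=1+\frac{p\,\Pi_1+q\,\Pi_2}{\zeta}. \tag{3.4}
$$
Here $p,q$ are arbitrary, and both formulas extend to three factors. They split the L-operator at a vertex into elementary factors, one for each edge. Refactorizations of this kind are familiar from Yang-Baxter maps [15].

### 3.2 Monodromy matrix

Give all edges of flavour $i$ the exponent $u_i$, where $u_1+u_2+u_3=3$. Draw the triangles with the angle $\pi u_i/3$ opposite to the side of flavour $i$.

A *contour* is an oriented simple closed lattice path, non-contractible in the case of a cylinder. Let $\varphi$ be the direction angle of one of its sides, continued along the contour and under its deformations, and let $s=3\varphi/2\pi$. Put
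$$
G(\zeta)=\frac{\Gamma\bigl(\frac{\zeta+2}3\bigr)}{\Gamma\bigl(\frac\zeta3\bigr)},\qquad\text{so that}\qquad G(\zeta+3)=\frac{\zeta+2}{\zeta}\,G(\zeta).
$$
To a side with exponent $u$ and projector $\Pi$ we assign a label $\zeta$ and a matrix $N$. They depend on a spectral parameter $z$ and on the colour of the triangle to the left of the side:
$$
\begin{aligned}
\text{white:}\quad&\zeta=z+s-\tfrac u2, & N&=\frac{G(\zeta)}{G(\zeta+u)}\Bigl(1+\frac{u\,\Pi}\zeta\Bigr),\\
\text{black:}\quad&\zeta=z+s+\tfrac{u+1}2, & N&=\frac{G(\zeta+1)}{G(\zeta+1-u)}\Bigl(1-\frac{u\,\Pi}\zeta\Bigr).
\end{aligned} \tag{3.5}
$$
For a boundary side, let $\mathrm L(z)$ be obtained from $N$ by replacing $u\Pi$ with $-\mathsf J_v$, where $v$ is the external vertex.

We orient the boundary of a disc so that the disc lies on its left. We orient the two boundaries $C$ and $C'$ of an annulus along the period, so that the annulus lies to the left of $C$ and to the right of $C'$. For either of them, with sides $1,\dots,n$, put
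$$
\mathrm t_C(z)=\mathrm{str}\bigl(\mathrm L_1(z)\cdots\mathrm L_n(z)\,g_\kappa\bigr).
$$

**Proposition 3.** *Let $(u_1,u_2,u_3)$ be near, or at, the physical point. Then*
$$
\mathrm L_1(z)\cdots\mathrm L_n(z)\,F=F\cdot\mathbf 1\quad\text{for a disc}, \tag{3.6}
$$
$$
\mathrm t_C(z)\,F=\mathrm t_{C'}(z)\,F\quad\text{for an annulus}. \tag{3.7}
$$

**Proof.** By Proposition 1 it suffices to take generic exponents. For a contour in the domain, insert into (2.3) the product $N_1\cdots N_n$ in the case of a disc, and $\mathrm{str}(N_1\cdots N_ng_\kappa)$ in the case of an annulus. The supertrace does not depend on the starting side, because the total turning angle is zero and the labels are periodic. Appendix A shows that all these insertions are well defined. On a boundary contour, (3.1) turns them into the expressions in (3.6) and (3.7).

We show that the result is unchanged when the contour is moved across a triangle $v$ on its left. The *old* sides are the sides of $v$ on the contour, and the *new* sides are the remaining ones. Let $\sigma$ be the sum of the exponents of the old sides. Two sides $e,f$ of a triangle with third side $g$ meet at the angle $\pi u_g/3$. So a turn from $e$ to $f$ changes $s$ by $\pm(u_e+u_f)/2$. The old sides turn to the left and the new sides turn to the right.

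*White triangle.* Let $\zeta$ be the label of the first old side $e$. Successive old labels increase as in (3.3), so the old sides give
$$
\frac{G(\zeta)}{G(\zeta+\sigma)}\Bigl(1+\frac1\zeta\sum_{\rm old}u\Pi\Bigr).
$$
The first new side $f$ has a black triangle on its left, and $s_f=s_e+u_g/2$. Its label is $\zeta+(u_e+u_f+u_g+1)/2=\zeta+2$. A second new side, if present, has the label $\zeta+2-u_f$. By (3.3) with negative $p,q$, the new sides give
$$
\frac{G(\zeta+3)}{G(\zeta+\sigma)}\Bigl(1-\frac1{\zeta+2}\sum_{\rm new}u\Pi\Bigr).
$$
The difference of the two expressions is a multiple of $\sum_{e\ni v}u_e\Pi_e-2$. The other factors along the contour do not depend on $v$, so the difference vanishes by (3.2).

*Black triangle.* Let $\zeta$ be the label of the last old side $e$. The last new side $f$ has $s_f=s_e-u_g/2$, and hence the label $\zeta-2$. By (3.4), the old and the new sides give respectively
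$$
\frac{G(\zeta+1)}{G(\zeta+1-\sigma)}\Bigl(1-\frac1\zeta\sum_{\rm old}u\Pi\Bigr),\qquad
\frac{G(\zeta-2)}{G(\zeta+1-\sigma)}\Bigl(1+\frac1{\zeta-2}\sum_{\rm new}u\Pi\Bigr).
$$
Their difference again vanishes by (3.2).

A triangulated disc can be reduced to any prescribed sub-disc by removing one triangle at a time, with the boundary remaining a simple path [19]. For an annulus we close $C'$ with a cone and reduce the resulting disc to this cone. This moves $C$ to $C'$ and proves (3.7). For a disc we reduce to the triangle containing the first side. The calculation above with $\sigma=3$ then gives the unit matrix, which proves (3.6). $\bullet$

**Remark 1.** The entries of the monodromy matrix in (3.6) generate the action of the Yangian. Thus (3.6) expresses the Yangian invariance of the complete sum of component graphs.

**Remark 2.** The operators $\mathrm t_C(z)$ commute for different $z$, by the RLL-relation and its invariance under $g_\kappa\otimes g_\kappa$. If $C'$ is a translate of $C$, then $F$ is a graph-building operator applied to a product of bare propagators. That product also satisfies (3.7). In this case (3.7) is the kernel form of the statement that $\mathrm t_C(z)$ commutes with the graph-building operator. The period of the cylinder is arbitrary, so this covers spiral graphs as well as wheels.

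## 4 Commuting transfer matrices

We put $a(s)=\Gamma(2-s)/\Gamma(s)$, so that $a(2-s)=1/a(s)$, and write $y_{ij}=y_i-y_j$. The bosonic star-triangle relation [1, 2] reads
$$
\int\frac{d^4v}{\pi^2}\prod_{i=1}^3\frac1{|v-y_i|^{2s_i}}=\frac{a(s_1)a(s_2)a(s_3)}{|y_{23}|^{4-2s_1}|y_{13}|^{4-2s_2}|y_{12}|^{4-2s_3}}, \tag{4.1}
$$
for $s_1+s_2+s_3=4$ and $0<\mathrm{Re}\,s_i<2$.

### 4.1 Star integral

For $y_1\ne y_2$ there is a unique pair of odd rows $\epsilon,\chi$ such that the function
$$
\eta_*(y)=\epsilon+\chi\,\mathbf y
$$
satisfies $\eta_*(y_1)=\eta_1$ and $\eta_*(y_2)=\eta_2$. The star integral is known [12]. We derive it in the form needed below.

**Proposition 4.** *For $\alpha+\beta+\gamma=3$,*
$$
\int dX\,D_\alpha(X,Y_1)D_\beta(X,Y_2)D_\gamma(X,Y_3)
=\frac{a(\alpha)a(\beta)a(\gamma)\,[\eta_3-\eta_*(y_3)]}{|y_{23}|^{4-2\alpha}\,|y_{13}|^{4-2\beta}\,|y_{12}|^{2-2\gamma}}. \tag{4.2}
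$$

**Proof.** Let the $y_i$ be distinct. The shift $\eta_i\to\eta_i-\eta_*(y_i)$ is the action of an element of $GL(4|1)$ with Berezinian 1. By Proposition 2 it leaves the integral invariant. After the shift $\eta_1=\eta_2=0$, and only the third propagator contains $\theta$. The $\theta$-integral selects its last term in (2.1). We apply (4.1) with the exponents $(\alpha,\beta,\gamma+1)$, use $\gamma(1-\gamma)a(\gamma+1)=a(\gamma)$, and continue in the exponents. Appendix B shows that there are no contact terms. $\bullet$

The numerator in (4.2) is a Grassmann delta function which sets $\eta_3=\eta_*(y_3)$.

### 4.2 Exchange relation

Let $\alpha+\beta=\alpha'+\beta'=3-\gamma$, with all exponents near 1. For four distinct points define the two-loop integral
$$
H_{\alpha,\alpha'}(Y_1,Y_2;X_0,X_1)=\int dX\,dY\ D^{\xi_1}_\alpha(X,Y_1)\,D^{\xi_2}_\beta(X,Y_2)\,D^{\xi_3}_\gamma(X,Y)\,D^{\xi_2}_{\beta'}(X_0,Y)\,D^{\xi_1}_{\alpha'}(X_1,Y).
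$$

**Proposition 5.** *Let all $\xi_i\neq0$, and put $\delta=\alpha'-\alpha$ and $\xi_0=\xi_1\xi_2/\xi_3$. Then*
$$
D^{\xi_0}_\delta(X_0,Y_1)\,H_{\alpha,\alpha'}=H_{\alpha',\alpha}\,D^{\xi_0}_\delta(X_1,Y_2). \tag{4.3}
$$

**Proof.** Use $\xi_1\eta_1$, $\xi_2\eta_2$, $\xi_3\eta$, $\xi_2\xi_3^{-1}\theta_{X_0}$ and $\xi_1\xi_3^{-1}\theta_{X_1}$ as new variables. This replaces all of $\xi_0,\dots,\xi_3$ by 1, with the same Jacobian on both sides.

Integrate over $X$ by (4.2), and then over $\eta$. This sets $\eta=\eta_*(y)$. For any chiral point we have
$$
\mathbf x-\mathbf y-\theta\,\eta_*(y)=(1+\theta\chi)(\mathbf x^*-\mathbf y),\qquad \mathbf x^*=(1+\theta\chi)^{-1}(\mathbf x-\theta\epsilon).
$$
Therefore
$$
D_u\bigl(X_j,(y,\eta_*(y))\bigr)=\rho_j^{-u}\,|x_j^*-y|^{-2u},\qquad \rho_j=\det(1+\theta_{X_j}\chi),
$$
where functions of $x_j^*$ are defined by their finite Taylor series in the nilpotent difference $x_j^*-x_j$. This formula applies also at $Y_1$ and $Y_2$. We obtain
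$$
H_{\alpha,\alpha'}=a(\alpha)a(\beta)a(\gamma)\,|y_{12}|^{2\gamma-2}\,\rho_0^{-\beta'}\rho_1^{-\alpha'}\,B_{\alpha,\alpha'},
$$
$$
B_{\alpha,\alpha'}=\int\frac{d^4y}{\pi^2}\,\frac1{|y-y_1|^{4-2\beta}\,|y-y_2|^{4-2\alpha}\,|y-x_0^*|^{2\beta'}\,|y-x_1^*|^{2\alpha'}}.
$$

Since $\delta=\beta-\beta'$, both sides of (4.3) contain the factor $\rho_0^{-\beta}\rho_1^{-\alpha'}$. It remains to prove that
$$
a(\alpha)a(\beta)\,|x_0^*-y_1|^{-2\delta}B_{\alpha,\alpha'}=a(\alpha')a(\beta')\,|x_1^*-y_2|^{-2\delta}B_{\alpha',\alpha}. \tag{4.4}
$$
Both sides are smooth in the four points and analytic in the exponents. So we may take ordinary points $x_j^*$, real exponents and $\delta>0$. All integrands are then positive.

On the left, the triangle $(y,y_1,x_0^*)$ has exponents $2-\beta$, $\beta'$, $\delta$, whose sum is 2. By (4.1) it equals $a(\delta)a(\beta')/a(\beta)$ times a star. The centre $v$ of this star is joined to $y$, $x_0^*$, $y_1$ with exponents $2-\delta$, $\beta$, $2-\beta'$.

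The point $y$ is now joined to $v$, $y_2$, $x_1^*$ with exponents $2-\delta$, $2-\alpha$, $\alpha'$, whose sum is 4. Integrating over $y$ gives
$$
\frac{a(\alpha')}{a(\delta)a(\alpha)}\,|x_1^*-y_2|^{-2\delta}\,|v-x_1^*|^{-2\alpha}\,|v-y_2|^{2\alpha'-4}.
$$
The remaining integral over $v$ is $B_{\alpha',\alpha}$, and the constants are those of (4.4). $\bullet$

In (4.3), multiplication by $D_\delta$ interchanges the parameters of two rows. It plays the role of the operator $\mathrm S_2$ of [1]. The bosonic identity (4.4) is the standard exchange relation of non-compact spin chains [13].

### 4.3 Wheel graphs

Fix $N\ge3$ and $\gamma$, and let the index $k$ run over $\mathbb Z/N\mathbb Z$. Define the operator $\mathrm T(\alpha)$ on functions of $N$ antichiral points by the kernel
$$
\mathrm T(\alpha)(Y'|Y)=\prod_k\int dX_k\,D^{\xi_1}_\alpha(X_k,Y_k)\,D^{\xi_2}_\beta(X_k,Y_{k+1})\,D^{\xi_3}_\gamma(X_k,Y_k'),\qquad\beta=3-\alpha-\gamma.
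$$
At $\alpha=\gamma=1$ it adds one wheel of $\Phi_1$ and $\Phi_2$ lines around $N$ lines of $\Phi_3$. It is then the graph-building operator of the theory for $\mathrm{tr}\,\Phi_3^N$.

The product $\mathrm T(\alpha_M)\cdots\mathrm T(\alpha_1)$, applied to $N$ bare propagators $D^{\xi_3}_\gamma$, is by definition the Green function $F(\alpha_1,\dots,\alpha_M)$ of the annulus with $M$ rows.

**Proposition 6.** *Let $\xi_1,\xi_2,\xi_3$ be arbitrary, and let $\gamma$ and all $\alpha_r$ be near, or equal to, 1. Then $F(\alpha_1,\dots,\alpha_M)$ is symmetric in $\alpha_1,\dots,\alpha_M$. In other words,*
$$
\mathrm T(\alpha')\,\mathrm T(\alpha)=\mathrm T(\alpha)\,\mathrm T(\alpha').
$$

**Proof.** By Proposition 1 we may assume that all $\xi_i\ne0$ and that the exponents are generic. Take two adjacent rows with parameters $\alpha$ and $\alpha'$. The first row has vertices $Y_k,X_k$, and the second has vertices $Y_k',X_k'$.

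Integrate over all $X_k$ and $Y_k'$, keeping the other vertices of the graph at distinct points. The result is
$$
\prod_kH_{\alpha,\alpha'}(Y_k,Y_{k+1};X'_{k-1},X'_k),
$$
times factors which do not involve $\alpha$ or $\alpha'$. By (4.3), interchanging $\alpha$ and $\alpha'$ multiplies this product by
$$
\prod_k\frac{D^{\xi_0}_\delta(X'_{k-1},Y_k)}{D^{\xi_0}_\delta(X'_k,Y_{k+1})}=1.
$$
By Appendix B, equality at distinct points implies equality of distributions. We may therefore integrate over the remaining internal vertices. $\bullet$

By (3.7) with $(u_1,u_2,u_3)=(\alpha,\beta,\gamma)$, the operators $\mathrm T(\alpha)$ also commute with the transfer matrices $\mathrm t_C(z)$ of Section 3.

**Remark 3.** The operator $\mathrm T(\alpha)$ preserves the degree in the odd variables. Put $\mathbf a_k=\mathbf y_k-\mathbf y'_k$ and $\mathbf b_k=\mathbf y_{k+1}-\mathbf y'_k$. In degree zero, (4.2) gives the kernel
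$$
\bigl(a(\alpha)a(\beta)a(\gamma)\bigr)^N\;\frac{\det\bigl(\xi_1^N-\xi_2^N\,\mathbf b_N^{-1}\mathbf a_N\cdots\mathbf b_1^{-1}\mathbf a_1\bigr)}{\prod_k|y_k-y_{k+1}|^{4-2\gamma}\,|\mathbf a_k|^{4-2\beta}\,|\mathbf b_k|^{2-2\alpha}} .
$$
At the physical point, the three terms in the expansion of the determinant are the two scalar wheels and the fermionic wheel. Wheels of these types were studied in [8, 9]. Proposition 6 covers also the components of positive degree, in which fermions pass from one wheel to another.

## Appendix A: Analytic regularization

**Continuation.** For arbitrary complex exponents, multiply the integrand of (2.3) by $(1+x_v^2)^{\sum_{e\ni v}u_e-3}$ at each internal vertex $v$. It is then a density on a product of spheres. In a chart, each Grassmann component is a finite sum of terms
$$
f\prod_e|r_e|^{-2s_e},\qquad s_e\in u_e+\mathbb Z, \tag{A.1}
$$
with $f$ smooth. The same is true in the presence of the insertions of Section 3.

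We use the following standard result on analytic regularization [17, 18]. Call a set $S$ of vertices a *cluster* if it induces a single edge or a 2-connected graph. Suppose $f$ vanishes to order $m_S$ where the points of $S$ coincide, and put
$$
\omega_S=4(|S|-1)+m_S-2\sum_{e\subset S}s_e .
$$
Then (A.1), divided by $\prod_S\Gamma(\omega_S)$, is an entire family of distributions. It is locally integrable when all $\mathrm{Re}\,\omega_S>0$. The reason is that, after the diagonals of the clusters are blown up, (A.1) becomes a smooth function times $\prod_S\varrho_S^{\omega_S-1}$ in the radial coordinates $\varrho_S$.

Assign degree 1 to the coordinate differences within $S$, and degree $\frac12$ to the odd variables of $S$. A propagator inside $S$ then has degree $-2u_e$. The odd variables of $S$ have total degree at most $|S|$. Hence, without insertions, we may take
$$
\omega_S\in3|S|-2\sum_{e\subset S}u_e-4+\mathbb N_0 . \tag{A.2}
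$$
At the physical point this gives $\omega_S\ge c-4$, where $c=3|S|-2\,\#\{e\subset S\}$.

Our graphs are planar and have no cycles shorter than 6. For every set $S$ with $|S|\ge3$, Euler's formula gives $\#\{e\subset S\}\le\max\bigl(|S|-1,\frac32(|S|-2)\bigr)$. Thus $c\ge5$. If $S$ is 2-connected, then $c\ge6$, with equality only if all faces of $S$ are bounded by 6-cycles.

**Proof of Proposition 1.** Near the physical point, $\mathrm{Re}\,\omega_S>0$ for every $S$ with $|S|\ge3$. For a single edge, only the last term of (2.1) has $\omega_S$ near zero, namely $\omega_S=2(1-u_e)$. Its pole is cancelled by the coefficient $1-u_e$. So $F$ is holomorphic, and it is clearly polynomial in the $\xi_i$.

In a given component, first set $u_e=1$ on the edges of degree 2, keeping the other exponents very negative. These edges become delta functions and contract. Then continue the other exponents to 1. The contracted graph converges, because each of its clusters comes from a set with $|S|\ge3$. $\bullet$

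**Insertions.** We show that the insertions in the proof of Proposition 3 are regular for generic $(u_1,u_2,u_3)$ near the physical point.

Call a maximal sequence of consecutive sides of the contour a *run* of $S$ if each of its edges has both ends in $S$. Let $k$ be the number of runs. A product of projectors from one run has the form
$$
U_1(V_1U_1)^{-1}(V_1U_2)(V_2U_2)^{-1}\cdots(V_lU_l)^{-1}V_l .
$$
Each factor $V_iU_j$ has degree 1, so the product has degree at least $-1$. The insertion therefore lowers (A.2) by at most $k$.

For a single edge, $\omega_S\in-2u_e+\mathbb Z$, which is generically not an integer.

A 2-connected cluster is a union of triangles. Let it have $c_i$ boundary sides of flavour $i$, so that $c=c_1+c_2+c_3$. Then $\omega_S\in\sum_ic_iu_i+\mathbb Z$. This is generically not an integer unless $c_1=c_2=c_3$. In that case $c=6$ or $c\ge9$, and $\omega_S\ge c-4-k$.

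*The case $c\ge9$.* Either the whole contour is a single run, or every run ends at two lattice points on the boundary of $S$. There are at most $c$ such points. Different runs have different endpoints, because the contour is simple. On a disc no run is split by the starting point, since the first side of the contour stays on the boundary of the domain. Hence $k\le c/2$, and $\omega_S>0$.

*The case $c=6$.* Suppose $S$ winds around the cylinder. Its boundary then consists of two non-contractible paths, each of length at least 3, so both are shortest paths. Shortest paths representing a given lattice vector use at most two fixed directions. One of the $c_i$ would then vanish, which is excluded. So $S$ is a single hexagon. The contour passes its centre at most once, which gives $k\le1$ and $\omega_S\ge1$.

Finally we justify (3.1) and (3.2) under the integral. For very negative exponents the integrand is as smooth as required, so (3.1) and integration by parts are legitimate. The auxiliary factor at $v$ adds to (3.2) a smooth insertion multiplied by $\sum_{e\ni v}u_e-3$. All terms continue to the generic exponents considered above, where they are regular and this extra term vanishes.

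## Appendix B: Contact terms

In Propositions 4 and 6 we integrate over some vertices and compare two distributions in the remaining ones. We show that, for generic exponents near the physical point, it suffices to compare them at distinct points.

Multiply both expressions by $\Omega_\lambda=\prod d(v,v')^{2\lambda}$. The product runs over all pairs of remaining vertices, and $d$ is the chordal distance on $S^4$. Let $E(\lambda)$ be the difference of the two resulting distributions. It is meromorphic in $\lambda$.

It is also regular at $\lambda=0$. The factor $\Omega_\lambda$ may create new clusters, but at $\lambda=0$ none of them produces a pole:

* every set with $|S|\ge3$ has $\mathrm{Re}\,\omega_S>0$, by Appendix A;
* the same holds for a pair of non-adjacent vertices;
* for an adjacent pair, $\omega_S$ is not an integer.

The right-hand side of (4.2) is locally integrable near the physical point, so it is regular at $\lambda=0$ as well.

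By assumption, $E(\lambda)$ is supported where two of the points coincide. Its order as a distribution is bounded for $\lambda$ in a small disc around 0. For a large integer $m$, the smooth function $\Omega_m$ vanishes on this support to a higher order than that bound. Hence
$$
E(\lambda+m)=\Omega_mE(\lambda)=0
$$
throughout the disc. The meromorphic family $E$ therefore vanishes identically, and in particular $E(0)=0$.
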